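\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_\ell}

\title{A short proof of explicit non-abelian Lubin-Tate theory for $\GL_2$}
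\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a local field $F$ of odd residue characteristic, with quaternion division algebra $B$, Weinstein constructed a stable curve with an action of $\GL_2(F)\times B^\times\times W_F$ whose cohomology realizes the Jacquet-Langlands and local Langlands correspondences. We give a short proof of his theorem. It uses no formal groups, and it deduces both correspondences from a single twisting argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field whose residue field $k$ has $q$ elements and odd characteristic $p$. Write $B$ for the quaternion division algebra over $F$ and $W_F$ for the Weil group, and put
$$G=\GL_2(F),\qquad \Gamma=G\times B^\times\times W_F.$$
A supercuspidal representation of $G$ determines representations of the other two factors of $\Gamma$. According to non-abelian Lubin-Tate theory~\cite{Ca}, the three occur together in the cohomology of a tower of deformation spaces of formal modules.

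Weinstein~\cite{We1} showed that they also occur together in the cohomology of an explicit stable curve over $\kb$. He attaches subgroups of $G\times B^\times$ to the CM points of the tower, following~\cite{We2}, and classifies the representations lying over certain representations of these subgroups. He then lets the subgroups act on curves, obtains an action of $W_F$ with the help of classical Lubin-Tate theory, and glues the curves together. Later work located these curves inside the tower itself. The semistable models of~\cite{We3} rest on perfectoid spaces and on the theorem of Deligne and Carayol, and Tsushima~\cite{Ts} computes reductions of affinoids at finite level in equal characteristic. Both obtain more than the theorem of~\cite{We1}, by much longer arguments.

Our purpose is to prove that theorem directly. As in~\cite{We1}, we take from the book of Bushnell and Henniart~\cite{BH} the algebraic description of the correspondences by admissible pairs. No result of~\cite{We1} or of the later work is used.

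\subsection{The Correspondences}
Let $d\colon W_F\to\mathbf{Z}$ be the degree, equal to $1$ on geometric Frobenius elements, and let $\|w\|=q^{-d(w)}$. Reciprocity maps send geometric Frobenius elements to uniformizers. For an irreducible supercuspidal representation $\pi$ of $G$, let $\JL(\pi)$ be its Jacquet-Langlands transfer, let $\rec(\pi)$ be its Langlands parameter in the unitary normalization, and put
$$\LL(\pi)=\rec(\pi)\otimes\|\cdot\|^{-1/2}.$$
Both $\JL$ and $\LL$ commute with automorphisms of $\mathbf{C}$, so they make sense over $\Ql$. In the proofs we identify $\Ql$ with $\mathbf{C}$ by an arbitrary isomorphism.

Groups act on schemes on the right, and hence on functions and on cohomology on the left. An action of a subgroup of $\Gamma$ on a $\kb$-scheme is \emph{semilinear} if each $(g,b,w)$ acts on the constants $\kb$ as $w$ does. For the opposite conventions, see Remark~\ref{conventions}.

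\subsection{Statement of main theorem}
We use the term \emph{stable curve} in the sense of~\cite[\S1.2]{We1}. Its irreducible components are smooth projective curves over $\kb$, they meet only in normal crossings, and a rational component must meet the others in three or more points. It need not be connected or of finite type, and properness is understood component by component. The cohomology of a disjoint union is the product of the cohomologies of its parts. Accordingly, $\Ind$ will denote induction with no condition of support or smoothness.

\begin{Theorem}[Weinstein]\label{main}
There is a stable curve $\X$ over $\kb$ with a semilinear action of $\Gamma$ such that, for every prime $\ell\neq p$ and every irreducible smooth $\Ql$-representation $\pi$ of $G$,
$$\Hom_G\bigl(\pi,H^1(\X,\Ql)\bigr)\cong
\begin{cases}
\JL(\pi)\otimes\LL(\check\pi)&\text{if $\pi$ is supercuspidal,}\\
0&\text{otherwise,}
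\end{cases}$$
as representations of $B^\times\times W_F$.
\end{Theorem}

Our $\X$ is smooth, and all its components have positive genus. The rational components and nodes in~\cite{We1} model the reduction of the Lubin-Tate tower. They contribute nothing to $H^1$, the theorem does not call for them, and we do not reconstruct them.

\subsection{Outline of the construction}
Fix a quadratic extension $E/F$ and a level $m$. In \S\ref{types} we write the group which carries a type, in either $G$ or $B^\times$, as $E^\times P$. Here $P$ is a group of elements of reduced norm one, cut out by one congruence which is the same in all cases. The types of level $m$ with a given leading term $\psi$ are twists of one another by characters of $E^\times P/P$.

In \S\ref{realization} we define a subgroup $S\subset\Gamma$ designed so that these twists cancel. Frobenius reciprocity then gives both correspondences at once, with multiplicities, and with no distinction of cases. This replaces the classification in \cite[\S3]{We1}, its separate version in level zero, and the later analysis of the Weil action on multiplicity spaces.

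In \S\ref{construction} we let $S$ act on a curve $C$. For unramified $E$, the equation of $C$ is the norm equation of $P$, and $S$ acts by multiplication and conjugation. For ramified $E$, the Weil group acts through a Kummer cocycle. The curve $\X$ is the union of the induced curves $C\times^S\Gamma$. Standard facts on the cohomology of $C$ are proved in \S\ref{appendix}.

The curves and the plan of inducing them from subgroups come from~\cite{We1}. Our $S$ is a variant of the groups $\mathcal{K}^1_{x,m}$ and $\mathcal{N}_x$ used there. The map from $W_F$ to $B^\times$ is the quadratic case of the theorem of Shafarevich and Weil~\cite[Appendix III]{Weil}, and the twisting argument is Clifford theory. Subgroups of the triple product acting on such varieties, and Galois actions given by roots of uniformizers, are familiar from work on affinoids~\cite{BW,IT,Ts}. The calculation in level zero is Drinfeld's example in the theory of~\cite{DL}.

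\section{Admissible pairs and norm-one groups}\label{types}

Consider the pairs $(E,m)$ in which $E$ is a quadratic extension of $F$, inside a fixed separable closure, and either $E/F$ is unramified and $m\geq0$, or $E/F$ is ramified and $m\geq1$ is odd. We fix such a pair until \S\ref{conclusion}. Write $t\mapsto\bar t$ for conjugation on $E$, $N$ for the norm, $v$ for the normalized valuation of $E$, $\gp$ for the maximal ideal of $\OO_E$, $k_E$ for the residue field, and $a\colon W_E\to E^\times$ for the reciprocity map. Choose a uniformizer $\varpi$ of $E$ with $\bar\varpi=\varpi$ if $E/F$ is unramified and $\bar\varpi=-\varpi$ otherwise. Characters of $E^\times$ and $F^\times$ are assumed smooth.

\subsection{The two quaternion algebras}
Choose $w_0\in W_F\setminus W_E$. By the transfer theorem of local class field theory, $a(w_0^2)$ is the image of $w_0$ in $F^\times$, and so is not a norm from $E$. We may therefore identify $M_2(F)$ and $B$ with the algebras $A_1$ and $A_2$ given by
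$$A_i=E\oplus Ej_i,\qquad j_it=\bar tj_i,\qquad j_1^2=1,\qquad j_2^2=a(w_0^2).$$
For $w\in W_E$ we have $a(w_0ww_0^{-1})=\overline{a(w)}$. Hence the rules
$$n_1(w)=1,\quad n_1(ww_0)=j_1,\qquad n_2(w)=a(w),\quad n_2(ww_0)=a(w)j_2\qquad(w\in W_E)$$
define homomorphisms $n_i\colon W_F\to A_i^\times$.

Let $A=A_i$ be either algebra. Write $g\in A$ as $e(g)+c(g)$, with $e(g)\in E$ and $c(g)\in Ej_i$. For $c,c'\in Ej_i$ we have $c^2\in F$, $cc'\in E$ and $2v(cc')=v(c^2)+v(c'^2)$. Moreover
\begin{equation}\label{mult}
\Nrd g=Ne(g)-c(g)^2,\qquad e(gg')=e(g)e(g')+c(g)c(g').
\end{equation}
Call $A$ \emph{critical} if $v(c^2)=m$ for some $c\in Ej_i$. If $E/F$ is unramified, exactly one algebra is critical: it is $A_1$ for even $m$ and $A_2$ for odd $m$. If $E/F$ is ramified, neither is critical, since $m$ is odd.

\subsection{Certain subgroups of $A^\times$}
With the convention $\gp^0=\OO_E$, put
$$P=\{h\in A:\ \Nrd h=1,\ e(h)\in1+\gp^m\},\qquad E^1_m=\{t\in1+\gp^m:\ Nt=1\}.$$
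If $h\in P$, then $v(c(h)^2)\geq m$ and $h^{-1}=\overline{e(h)}-c(h)$. So $P$ is a group by~\eqref{mult}. It is normalized by $E^\times$ and $j_i$, and $E^\times\cap P=E^1_m$. Put
$$J=E^\times P,\qquad\text{so that}\qquad J/P=E^\times/E^1_m.$$
We write $P_i$ and $J_i$ when the algebra needs to be specified.

Let $Z=E^1_m/E^1_{m+1}$. As $p$ is odd, squaring is an automorphism of $F\cap(1+\gp^r)$ for $r\geq1$. Dividing a lift by the square root of its norm, we see that $Z$ consists of all classes $z\in(\OO_E/\gp^{m+1})^\times$ with $z\equiv1\bmod\gp^m$ and $z\bar z=1$. For $m=0$ this is the group of $(q+1)$st roots of unity in $k_E$. For $m>0$ it is the group of $1+\alpha\varpi^m$ with $\alpha\in k_E$, subject to $\alpha+\alpha^q=0$ if $E/F$ is unramified.

If $A$ is not critical, then $v(c(h)^2)>m$ for all $h\in P$. In that case~\eqref{mult} shows that
$$z\colon P\to Z,\qquad z(h)=e(h)\bmod\gp^{m+1}$$
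is a homomorphism.

We check that $J$ is the group used in~\cite{BH}. Put $\nu(g)=\min\{v(e(g)),\frac12v(c(g)^2)\}$. Then $\{\nu\geq0\}$ is the hereditary order of $A$ normalized by $E^\times$. Up to indexing, its standard congruence subgroups are
$$U^r=\{g:\nu(g-1)\geq r\}\quad(r>0),\qquad U^{r+}=\{g:\nu(g-1)>r\}\quad(r\geq0).$$
If $m=0$, this order is maximal and $P$ is its norm-one group. Since $N\OO_E^\times=\OO_F^\times$, the group $J$ is then $F^\times$ times its unit group. If $m>0$, then $J=E^\times U^{m/2}$. Indeed $P\subset U^{m/2}$, and each $g\in E^\times U^{m/2}$ equals $e(g)(1+c)$ with $c\in Ej_i$ and $v(c^2)\geq m$, so that
\begin{equation}\label{factor}
g\in e(g)\sqrt{1-c^2}\cdot P.
\end{equation}
For $g\in E^\times U^{m/2+}$ this formula holds for all $m\geq 0$, with $\sqrt{1-c^2}\in1+\gp^{m+1}$.

\subsection{Admissible Pairs}
Let $\Xi_{E,m}$ be the set of characters $\chi$ of $E^\times$ which are trivial on $E^1_{m+1}$ but not on $E^1_m$. Such a $\chi$ induces a nontrivial character $\psi_\chi$ of $Z$, and every nontrivial character of $Z$ arises in this way. The admissible pairs of~\cite[\S18.2]{BH} are exactly the $(E/F,\chi)$ with $\chi$ in one of the disjoint sets $\Xi_{E,m}$. (For ramified $E$ and even $r>0$ one has $E^1_r=E^1_{r+1}$.)

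Call $\chi\in\Xi_{E,m}$ \emph{minimal} if it is trivial on $1+\gp^{m+1}$. To a minimal $\chi$, the constructions of \cite[\S\S19, 54, 56]{BH} attach the following irreducible representation $\Lambda_\chi$ of $J$.
\begin{itemize}
\item[(a)] If $A$ is not critical, then $J=E^\times U^{m/2+}$ and $\Lambda_\chi$ is the character $g\mapsto\chi(e(g))$. When $A=A_2$ and $E/F$ is ramified, this is to be multiplied by $(-1)^{v_F(\Nrd g)}$.
\item[(b)] If $A$ is critical and $m>0$, then $\Lambda_\chi$ is the unique representation of dimension $q$ in which each $g\in F^\times(1+\gp)U^{m/2+}$ acts by the scalar $\chi(e(g))$, and each $t\in E^\times\setminus F^\times(1+\gp)$ has trace $-\chi(t)$.
\item[(c)] If $A$ is critical and $m=0$, then $J=F^\times\GL_2(\OO_F)$. The group $F^\times$ acts by $\chi$, and $\GL_2(\OO_F)$ acts through a cuspidal representation of $\GL_2(k)$ of dimension $q-1$. Its trace is $-\chi(g)-\chi(\bar g)$ at $g\in k_E\setminus k$, is $0$ at elements with distinct eigenvalues in $k$, and is $-1$ at nontrivial unipotent elements.
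\end{itemize}
In~\cite{BH} the scalar $\chi(e(1+x))$, for $1+x\in U^{m/2+}$, is written as an additive character of $\Trd(\beta x)$ for a suitable $\beta\in E$. The two expressions agree because $\Trd(\beta x)=\tr_{E/F}(\beta e(x))$.

A character of $E^\times$ which is trivial on $E^1_{m+1}$ agrees on $1+\gp^{m+1}$ with $\omega\circ N$ for some character $\omega$ of $F^\times$. So any $\chi\in\Xi_{E,m}$ equals $\chi_0\cdot(\omega\circ N)$ with $\chi_0$ minimal, and one sets $\Lambda_\chi=\Lambda_{\chi_0}\otimes(\omega\circ\Nrd)$. We write $\Lambda_{i,\chi}$ when $A=A_i$.

\begin{lemma}\label{twist}
If $\chi\in\Xi_{E,m}$ and $\phi$ is a character of $E^\times/E^1_m=J/P$, then $\Lambda_{\chi\phi}\cong\Lambda_\chi\otimes\phi$.
\end{lemma}

\begin{proof}
Note that $\omega\circ N$, viewed as a character of $J/P$, is $\omega\circ\Nrd$. Suppose first that $\chi$ and $\phi$ are trivial on $1+\gp^{m+1}$. By~\eqref{factor} we have $\phi(g)=\phi(e(g))$ on $E^\times U^{m/2+}$. So in cases (a) and (b), $\Lambda_\chi\otimes\phi$ has the properties which define $\Lambda_{\chi\phi}$. In case (c), $\phi=\omega\circ N$ with $\omega$ tame, and the two sides have the same traces. This special case shows that $\Lambda_\chi$ does not depend on the choice of $\chi_0$ and $\omega$. The general case follows on twisting $\chi$ and $\phi$ by characters of the form $\omega\circ N$.
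\end{proof}

For a nontrivial character $\psi$ of $Z$, define a character $\Delta_\psi$ of $E^\times$ as follows. If $E/F$ is unramified, put $\Delta_\psi(t)=(-1)^{v(t)}$. If $E/F$ is ramified, let $\eta$ be the quadratic character of $k^\times$. Fix a complex character $\psi_0$ of $F$ which is trivial on the maximal ideal of $\OO_F$ but not on $\OO_F$. Let $\lambda=\lambda_{E/F}(\psi_0)$ be the Langlands constant, of which we need only that $\lambda^2=\eta(-1)$. Define $\zeta\in k^\times$ by $\psi(1+\alpha\varpi^m)=\psi_0(2\zeta\alpha)$ for $\alpha\in k$, and put
\begin{equation}\label{Delta}
\Delta_\psi|_{\OO_E^\times}=\eta,\qquad \Delta_\psi(\varpi)=\eta(\zeta)\lambda^m.
\end{equation}

\begin{Theorem}[{\cite[\S20.2, \S56, \S34.4]{BH}}]\label{BHthm}
For $\chi\in\Xi_{E,m}$ let $\pi_\chi=\cInd_{J_1}^G\Lambda_{1,\chi}$.
\begin{itemize}
\item[(i)] The representation $\pi_\chi$ is irreducible and supercuspidal. Every irreducible supercuspidal representation of $G$ has this form for a unique $(E,m)$, and for exactly two characters, $\chi$ and its conjugate $\bar\chi\colon t\mapsto\chi(\bar t)$.
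\item[(ii)] $\JL(\pi_\chi)=\Ind_{J_2}^{B^\times}\Lambda_{2,\chi}$.
\item[(iii)] $\rec(\pi_\chi)$ is the irreducible representation $\Ind_{W_E}^{W_F}\bigl((\chi\Delta_{\psi_\chi}^{-1})\circ a\bigr)$.
\end{itemize}
\end{Theorem}

Put $\mu_\psi=\Delta_\psi|\cdot|_E^{-1/2}$ and $\xi_\chi=(\chi^{-1}\mu_{\psi_\chi})\circ a$. Then (iii) says that
\begin{equation}\label{parameter}
\LL(\check\pi_\chi)=\Ind_{W_E}^{W_F}\xi_\chi.
\end{equation}

\section{Realization of the correspondences}\label{realization}

\subsection{A subgroup of the triple product}
The set
$$T=\bigl\{(t\,n_1(w),\ t^{-1}n_2(w),\ w):\ t\in E^\times,\ w\in W_F\bigr\}$$
is a subgroup of $\Gamma$ which normalizes $P_1\times P_2$. Define
$$S=(P_1\times P_2)\,T.$$
The two factors intersect in $\{(t,t^{-1},1):t\in E^1_m\}$. The group $S$ maps onto $W_F$, and the preimage of $W_E$ is
$$S_E=\{(h_1t_1,h_2t_2,w):\ h_i\in P_i,\ t_i\in E^\times,\ w\in W_E,\ t_1t_2=a(w)\}.$$
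Thus every character $\phi$ of $E^\times/E^1_m$ satisfies
\begin{equation}\label{cancel}
\phi(g_1)\phi(g_2)=\phi(a(w))\qquad\text{for }(g_1,g_2,w)\in S_E.
\end{equation}
Given a nontrivial character $\psi$ of $Z$, choose $\chi\in\Xi_{E,m}$ with $\psi_\chi=\psi$ and put
$$\Theta_\psi=(\Lambda_{1,\chi}\otimes\Lambda_{2,\chi}\otimes\xi_\chi)|_{S_E}.$$
The other possible choices are the $\chi\phi$ with $\phi$ as above. By Lemma~\ref{twist} and~\eqref{cancel}, they all give the same $\Theta_\psi$.

\subsection{The induced representation}

\begin{prop}\label{induce}
Let $H$ be a representation of $S$ with $H|_{S_E}\cong\bigoplus_{\psi\neq1}\Theta_\psi$, and let $\pi$ be an irreducible smooth representation of $G$. Then $M=\Hom_G(\pi,\Ind_S^\Gamma H)$ is isomorphic to $\JL(\pi)\otimes\LL(\check\pi)$ if $\pi\cong\pi_\chi$ for some $\chi\in\Xi_{E,m}$, and is zero otherwise.
\end{prop}

\begin{proof}
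Since $S$ maps onto $W_F$, the restriction of $\Ind_S^\Gamma H$ to $G\times B^\times\times W_E$ is induced from $H|_{S_E}$. The projection $S_E\to B^\times\times W_E$ has kernel $P_1$ and image $J_2\times W_E$. So Frobenius reciprocity gives
\begin{equation}\label{frob}
M|_{B^\times\times W_E}\cong\bigoplus_{\psi\neq1}\Ind_{J_2\times W_E}^{B^\times\times W_E}\Hom_{P_1}(\pi,\Theta_\psi).
\end{equation}

Fix $\chi$ with $\psi_\chi=\psi$. We compute $\Hom_{P_1}(\pi,\Lambda_{1,\chi})$ as a representation of $J_1/P_1=E^\times/E^1_m$. As $\pi$ has a central character and $J_1/F^\times$ is compact, $\pi|_{J_1}$ is a direct sum of finite-dimensional irreducible representations $\rho$. Each $\Hom_{P_1}(\rho,\Lambda_{1,\chi})$ is a finite-dimensional smooth representation of $E^\times$ on which the cocompact subgroup $F^\times$ acts by scalars. It is therefore the sum of its eigenspaces. By Lemma~\ref{twist}, its $\phi^{-1}$-eigenspace is $\Hom_{J_1}(\rho,\Lambda_{1,\chi\phi})$. The number of summands $\rho$ isomorphic to $\Lambda_{1,\chi\phi}$ is
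$$\dim\Hom_{J_1}(\Lambda_{1,\chi\phi},\pi)=\dim\Hom_G(\pi_{\chi\phi},\pi).$$
This is $1$ if $\pi_{\chi\phi}\cong\pi$, which happens for at most two $\phi$, and it is $0$ otherwise. Hence
$$\Hom_{P_1}(\pi,\Lambda_{1,\chi})\cong\bigoplus_{\phi:\ \pi_{\chi\phi}\cong\pi}\phi^{-1}.$$
Tensor with $\Lambda_{2,\chi}\otimes\xi_\chi$, and apply~\eqref{cancel} and Lemma~\ref{twist}. We obtain
$$\Hom_{P_1}(\pi,\Theta_\psi)\cong\bigoplus_{\phi:\ \pi_{\chi\phi}\cong\pi}\Lambda_{2,\chi\phi}\otimes\xi_{\chi\phi}.$$
As $\psi$ and $\phi$ vary, $\chi\phi$ runs once through $\Xi_{E,m}$. So by~\eqref{frob} and Thm.~\ref{BHthm}(ii),
$$M|_{B^\times\times W_E}\cong\bigoplus_{\chi\in\Xi_{E,m}:\ \pi_\chi\cong\pi}\JL(\pi_\chi)\otimes\xi_\chi.$$
If the sum is not empty, it has two terms. Then $M\cong\JL(\pi)\otimes\sigma$, where $\sigma$ is a two-dimensional representation of $W_F$ whose restriction to $W_E$ contains $\xi_\chi$. By~\eqref{parameter} there is a nonzero map $\LL(\check\pi)\to\sigma$. It is an isomorphism because $\LL(\check\pi)$ is irreducible of dimension two.
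\end{proof}

\section{Construction of the stable curve}\label{construction}

It remains to find the representation $H$ of Prop.~\ref{induce} in the cohomology of a curve.

\begin{Theorem}\label{curve}
There is a smooth projective connected curve $C$ over $\kb$ of positive genus, with a semilinear action of $S$, such that $H^1(C,\Ql)|_{S_E}\cong\bigoplus_{\psi\neq1}\Theta_\psi$ for all $\ell\neq p$.
\end{Theorem}

The following table gives an affine equation for $C$ and an action of $Z$ on it. For $m>0$ we write $z=1+\alpha\varpi^m$.
$$\begin{array}{l|l|l|c|c}
&\text{equation}&(x,y)\cdot z&\text{genus}&\dim H_\psi\\ \hline
E/F\text{ ramified}&x^q-x=y^2&(x+\alpha,y)&(q-1)/2&1\\
E/F\text{ unramified},\ m>0&x^q+x=y^{q+1}&(x+\alpha,y)&q(q-1)/2&q\\
E/F\text{ unramified},\ m=0&x^{q+1}-y^{q+1}=1&(zx,zy)&q(q-1)/2&q-1
\end{array}$$
Here $H_\psi$ is the eigenspace of a nontrivial character $\psi$ of $Z$ in $H=H^1(C,\Ql)$. Lemma~\ref{dimension} gives the last column and shows that $H=\bigoplus_{\psi\neq1}H_\psi$. Let $\Phi$ be the automorphism of the scheme $C$ which fixes the functions $x,y$ and acts on $\kb$ as the geometric Frobenius element.

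To define an action of $S$, it suffices to define actions of $P_1\times P_2$ and of $T$ which are compatible with conjugation and agree on the intersection. We do so below, and prove case by case that $S_E$ acts on $H_\psi$ as $\Theta_\psi$. Throughout, $\chi$ is a minimal character with $\psi_\chi=\psi$. By (a), when $A_i$ is not critical we have $\Lambda_{i,\chi}|_{P_i}=\psi\circ z$.

\subsection{Case of $E/F$ ramified}
Let $P_1$ and $P_2$ act on $C$ through the maps $z\colon P_i\to Z$. Let $\epsilon=\pm1$ be a sign, to be chosen below. For $\gamma=(g_1,g_2,w)\in T$ put
$$\theta(\gamma)=\epsilon^{d(w)}\,(-1)^{v_F(\Nrd g_2)}\,\frac{w(\sqrt\varpi)}{\sqrt\varpi}.$$
Then $\theta(\gamma)^2=w(\varpi)/\varpi=\pm1$. So $\theta$ is a $1$-cocycle with values in the fourth roots of unity, which we regard as elements of $\kb$. Let $\gamma$ act on the function field of $C$ by $w$ on $\kb$ and by
$$x\mapsto\theta(\gamma)^2x,\qquad y\mapsto\theta(\gamma)y.$$
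This preserves the equation, and it is an action of $T$ because $\theta$ is a cocycle. Conjugation by $\gamma$ multiplies the translations $x\mapsto x+\alpha$ by $\theta(\gamma)^2$. On $P_i$ it replaces $e(h)$ by $w(e(h))$, which has the same effect on $\alpha$ because $m$ is odd. Both actions are trivial on $(P_1\times P_2)\cap T$. So $S$ acts on $C$.

The characters $H_\psi$ and $\Theta_\psi$ of $S_E$ agree on $P_1\times P_2$. Let $\gamma=(t_1,t_2,w)\in T\cap S_E$, and put $t=t_1t_2=a(w)$, so that $d(w)=v(t)$. By (a),
$$\Theta_\psi(\gamma)=(-1)^{v(t_2)}\mu_\psi(t).$$
On $C$, the element $\gamma$ acts as $\Phi^{v(t)}$, composed with the involution $y\mapsto-y$ if $\theta(\gamma)=-1$. This involution has rational quotient, so it acts on $H$ as $-1$. By Lemma~\ref{frobenius}, $\Phi$ acts on $H_\psi$ as $-\gs(\psi)$, where $\gs(\psi)=\sum_{\alpha\in k^\times}\eta(\alpha)\psi(1+\alpha\varpi^m)$. Hence $\gamma$ acts on $H_\psi$ as
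$$(-1)^{v(t_2)}\kappa(t)\bigl(-\epsilon\,\gs(\psi)\bigr)^{v(t)},$$
where $\kappa$ is the quadratic character of $E^\times$ attached to the ramified extension $E(\sqrt\varpi)/E$.

Both $\kappa$ and $\mu_\psi$ restrict to $\eta$ on $\OO_E^\times$, so we need only arrange that $\mu_\psi(\varpi)=-\epsilon\,\kappa(\varpi)\gs(\psi)$ for all $\psi$. In the notation of~\eqref{Delta},
$$\mu_\psi(\varpi)=\eta(\zeta)\lambda^mq^{1/2},\qquad \gs(\psi)=\eta(2\zeta)\gs_0,\qquad\text{where }\gs_0=\sum_{\alpha\in k^\times}\eta(\alpha)\psi_0(\alpha).$$
We therefore take $\epsilon=-\kappa(\varpi)\eta(2)\lambda^mq^{1/2}/\gs_0$. This complex number is $\pm1$, because $\lambda^{2m}=\eta(-1)$ and $\gs_0^2=\eta(-1)q$. It depends neither on $\psi$ nor on $\ell$ and the identification of $\Ql$ with $\mathbf{C}$. This proves Thm.~\ref{curve} for ramified $E$.

\subsection{The action for $E/F$ unramified}
Let $A=A_i$ be the critical algebra, with its group $P$ and representation $\Lambda_\chi$. Let $A'$ be the other algebra, with its group $P'$. Choose $j\in Ej_i$ with $j^2=\varpi^m$, as we may because $N\OO_E^\times=\OO_F^\times$. Write $h\in P$ as
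$$h=1+\alpha\varpi^m+\beta j\quad(m>0),\qquad h=\alpha+\beta j\quad(m=0),$$
with $\alpha,\beta\in\OO_E$. The condition $\Nrd h=1$ implies that $(\alpha,\beta)$ reduces to a point of $C(k_E)$. In these coordinates, right multiplication by $h$ is given modulo $\gp$ by
\begin{equation}\label{action}
(x,y)\cdot h=\begin{cases}(x+\alpha+\bar\beta y,\ y+\beta)&(m>0),\\
(\alpha x+\bar\beta y,\ \beta x+\bar\alpha y)&(m=0).\end{cases}
\end{equation}
The same formulas define an action of $P$ on $\kb^2$ which preserves the equation of $C$ and commutes with $Z$. Let $P'$ act through $z\colon P'\to Z$.

For $t\in E^\times$, let $[t]$ be the automorphism $(x,y)\mapsto(x,(\bar t/t)y)$ of $C$. It is the formula for $h\mapsto t^{-1}ht$. If $\gamma\in T$ lies over $w$, its component in $A$ is $tj^{d(w)}$ for a unique $t\in E^\times$. Let $\gamma$ act by $[t]$ followed by $\Phi^{d(w)}$.

All of the maps above other than $\Phi$ have coefficients in $k_E$, and conjugation by $\Phi$ replaces these coefficients by their conjugates. Conjugation by $j$ does the same to $t$, $\alpha$ and $\beta$. Also $\gamma$ changes $z(h')$, for $h'\in P'$, into its conjugate exactly when $d(w)$ is odd, and fixes it otherwise. So we have an action of $T$ which is compatible with conjugation on $P\times P'$. Finally, let $t\in E^1_m$. By~\eqref{action}, the element $(t,t^{-1})$ of $P\times P'$ acts as $[t]$, which is also its action as an element of $T$. So $S$ acts on $C$.

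Consider an element of $S_E$ with components $ht\in A$, $h't'\in A'$ and $w$. Then $d(w)=2v(tt')$ and $j^{d(w)}\in F^\times$. By Lemma~\ref{frobenius}, $\Phi^2$ acts on $H$ as $-q$. So this element acts on $H_\psi$ as $h[t]$ times the scalar
$$\psi(z(h'))\,(-q)^{v(tt')}.$$
Since $\mu_\psi(tt')=(-q)^{v(tt')}$, it acts in $\Theta_\psi$ as $\chi(t)^{-1}\Lambda_\chi(ht)$ times the same scalar. Thus Thm.~\ref{curve} comes down to the following lemma, which is proved in the next two paragraphs.

\begin{lemma}\label{unram}
The representation of $P\rtimes E^\times$ on $H_\psi$ in which $(h,t)$ acts as $h[t]$ is isomorphic to $(h,t)\mapsto\chi(t)^{-1}\Lambda_\chi(ht)$.
\end{lemma}

\subsection{Case of $m>0$, $E/F$ unramified}
The image $Q$ of $P$ under~\eqref{action} consists of all $(\alpha,\beta)\in k_E^2$ with $\alpha+\bar\alpha=\beta\bar\beta$: lift such a pair to $A$, and divide by the square root of the reduced norm. It is a Heisenberg group of order $q^3$, with center $Z$ and nondegenerate commutator pairing $\beta\bar\beta'-\beta'\bar\beta$. So $Q$ has a unique irreducible representation with central character $\psi$, and its dimension is $q$.

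By (b), $\Lambda_\chi|_P$ factors through $Q$, with central character $\psi$. Both representations in the lemma have dimension $q$, so their restrictions to $P$ are irreducible and isomorphic. By Schur's lemma they differ by a character of $E^\times$.

Let $t\in E^\times\setminus F^\times(1+\gp)$. Then $[t]$ is nontrivial and has order prime to $p$. For $z\in Z$, the map $z[t]$ has $q$ affine fixed points if $z=1$, and none otherwise. By Lemma~\ref{lefschetz}, the trace of $[t]$ on $H_\psi$ is $-1$. By (b), so is the trace of $\chi(t)^{-1}\Lambda_\chi(t)$. Our character of $E^\times$ is thus trivial outside a proper subgroup, and hence trivial.\qed

\subsection{Case of $m=0$, $E/F$ unramified}
Both representations are trivial on $F^\times\subset E^\times$, so we may take $t$ to be a unit. Let $g$ be the reduction of $ht$. Both then factor through the finite group
$$R=\{(g,t)\in\GL_2(k)\times k_E^\times:\ \det g=t^{q+1}\}.$$
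Formula~\eqref{action} makes $\kb^2$ into the standard right module of $k_E\oplus k_Ej\cong M_2(k)$, and $\gamma=(g,t)$ acts on $C$ by $(x,y)\mapsto t^{-1}\bigl((x,y)\cdot g\bigr)$. We compare its trace on $H_\psi$ with (c). As $R$ maps onto $\GL_2(k)$, we are free to conjugate $g$.

If $g$ is a scalar, then $g/t\in Z$, and $\gamma$ acts on both sides by $\psi(g/t)$. Both sides have dimension $q-1$.

If $g\in k_E\setminus k$, then $\gamma$ is diagonal, with distinct entries $g/t$ and $\bar g/t$ in $Z$. So $z\gamma$ has $q+1$ affine fixed points if $z^{-1}$ is one of these entries, and none otherwise. By Lemma~\ref{lefschetz} the trace is
$$-\psi(g/t)-\psi(\bar g/t)=-\chi(t)^{-1}\bigl(\chi(g)+\chi(\bar g)\bigr).$$

If $g$ has distinct eigenvalues $s,s'\in k$, then $(s/t)^{q+1}=s/s'\neq1$, and likewise $s'/t\notin Z$. So no $z\gamma$ has an affine fixed point, and the trace is $0$.

In the remaining case we may remove a scalar and assume that $t=1$ and that $g\neq1$ lies in a unipotent subgroup $\mathcal{U}$ of order $q$. This subgroup fixes a nonzero linear form in $x,y$, which is a nonconstant function on $C$ of degree at most $q+1<2q$. The induced function on $C/\mathcal{U}$ has degree one, so $H^{\mathcal{U}}=H^1(C/\mathcal{U},\Ql)=0$. The traces on $H_\psi$ of the elements of $\mathcal{U}$ therefore sum to zero. The identity has trace $q-1$, and the other $q-1$ elements are conjugate in $R$, so each of them has trace $-1$.

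All these values agree with (c). This proves Lemma~\ref{unram} and Thm.~\ref{curve}.\qed

\subsection{Conclusion of the proof of the main theorem}\label{conclusion}
For each pair $(E,m)$, take $S$ and $C$ as above and form $\X_{E,m}=C\times^S\Gamma$. Explicitly, since $S$ maps onto $W_F$, we can choose representatives $r\in G\times B^\times$ for the cosets $S\backslash\Gamma$. Then $\X_{E,m}$ is the disjoint union of copies $C_r$ of $C$. If $\gamma\in\Gamma$ and $r\gamma=sr'$ with $s\in S$, then $\gamma$ maps $C_r$ to $C_{r'}$ by $s$. This action is semilinear, because $s$ and $\gamma$ have the same image in $W_F$. By construction,
$$H^1(\X_{E,m},\Ql)=\Ind_S^\Gamma H^1(C,\Ql).$$

Let $\X=\coprod_{(E,m)}\X_{E,m}$. It is a disjoint union of smooth projective curves of positive genus, hence a stable curve, and neither it nor the action of $\Gamma$ depends on $\ell$. For an irreducible smooth $\pi$,
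$$\Hom_G\bigl(\pi,H^1(\X,\Ql)\bigr)=\prod_{(E,m)}\Hom_G\bigl(\pi,H^1(\X_{E,m},\Ql)\bigr).$$
By Thm.~\ref{curve}, each factor is computed by Prop.~\ref{induce}. By Thm.~\ref{BHthm}(i), all factors vanish if $\pi$ is not supercuspidal. If $\pi$ is supercuspidal, exactly one factor is nonzero, and it is $\JL(\pi)\otimes\LL(\check\pi)$. This proves Thm.~\ref{main}.\qed

\begin{rmk}\label{conventions}
Our $\LL$ is the normalization given by the characters $\Delta_\chi$ of \cite[\S5]{We1}. Read literally, the formulas for local factors in \cite[\S1.1]{We1} give the twist by $\|\cdot\|^{1/2}$ instead. That version holds with left actions in which $w$ covers the map $\Spec(w)$ of $\Spec\kb$. To see this, repeat the construction with $w$ acting on $\kb$ through $w^{-1}$, so that $\Phi^{-1}$ replaces $\Phi$, and let $\gamma$ act on the left as $\gamma^{-1}$ acts on the right. The automorphisms $w$ and $w^{-1}$ agree on $\mathbf{F}_{q^2}$, which contains all our coefficients. The scalars $-q$ and $-\gs(\psi)$ become $-1/q$ and $-\eta(-1)\gs(\psi)/q$, and the proof goes through with $\eta(-1)\epsilon$ in place of $\epsilon$.
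\end{rmk}

\section{Appendix: The cohomology of the three curves}\label{appendix}

Let $C$ be one of the curves in the table of \S\ref{construction}, and let $\psi$ be a nontrivial character of $Z$. The group $Z$ fixes every point of $C$ at infinity. There are $q+1$ such points if $m=0$, and one otherwise. Recall that a nontrivial automorphism of order prime to $p$ acts nontrivially on the tangent line at each of its fixed points, so that these fixed points are simple.

\begin{lemma}\label{lefschetz}
Let $\gamma$ be either the Frobenius morphism $\Fr\colon(x,y)\mapsto(x^q,y^q)$, or a $\kb$-automorphism of the affine curve which has order prime to $p$ and does not lie in $Z$. If $\gamma$ commutes with $Z$, then
$$\tr(\gamma\mid H_\psi)=-\frac1{\#Z}\sum_{z\in Z}\psi(z)^{-1}\,\#\{\text{affine fixed points of }z\gamma\}.$$
\end{lemma}

\begin{proof}
The fixed points of $z\gamma$ are simple: either its differential vanishes, or one of its powers is nontrivial of order prime to $p$. Apply the Lefschetz formula to $z\gamma$ and average against $\psi(z)^{-1}$. The contributions of $H^0$, $H^2$ and the points at infinity do not depend on $z$, so they drop out.
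\end{proof}

\begin{lemma}\label{dimension}
We have $H^Z=0$, and $\dim H_\psi$ is as stated in the table.
\end{lemma}

\begin{proof}
The curve $C/Z$ is rational, with coordinate $y$ if $m>0$ and $x/y$ if $m=0$. So $H^Z=0$. If $m>0$, then each scaling $x\mapsto sx$ with $s\in k^\times$ extends to an automorphism of $C$ which scales $y$. These automorphisms permute the $q-1$ spaces $H_\psi$ transitively, so $\dim H_\psi=\dim H/(q-1)$. If $m=0$, each $z\neq1$ fixes only the $q+1$ points at infinity, so its trace on $H$ is $1-q$. Hence $\dim H_\psi=\bigl(q(q-1)+(q-1)\bigr)/(q+1)=q-1$.
\end{proof}

\begin{lemma}\label{frobenius}
If $E/F$ is ramified, $\Phi$ acts on $H_\psi$ as $-\gs(\psi)$. If $E/F$ is unramified, $\Phi^2$ acts on $H$ as $-q$.
\end{lemma}

\begin{proof}
The maps $\Phi$ and $\Fr$ induce the same endomorphism of $H$. In the ramified case, the affine fixed points of $(x,y)\mapsto(x^q+\alpha,y^q)$ are given by $x^q-x=y^2=-\alpha$ with $y\in k$. There are $q(1+\eta(-\alpha))$ of them, where $\eta(0)=0$. Lemma~\ref{lefschetz} now gives the trace $-\gs(\psi)$ on the line $H_\psi$.

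In the unramified case $\#C(k_E)=q^3+1$. Indeed, the points at infinity are rational over $k_E$, and the number of affine points is $q^3$ if $m>0$ and $\#\SL_2(k)=q^3-q$ if $m=0$. So $\Fr^2$ has trace $q^2-q^3=-q\dim H$. By Weil's theorems \cite[\S21]{Mu} it is semisimple, with eigenvalues of absolute value $q$. It therefore equals $-q$.
\end{proof}

\end{document}
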